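# The generalized Bloch conjecture for abelian covers beyond exponent two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu proved the zero-cycle form of the generalized Bloch conjecture for quotients of multiple double covers of projective space and of their products. We prove it for all abelian covers of exponent 2, 3, 4, 5 or 7 with simple normal crossings branch divisor. The base may be any Fano manifold whose Picard group is generated by an effective divisor. We also prove it for quotients of products of covers of exponent at most 4. For covers of projective space branched along hyperplanes, or along quadrics, we prove it for all exponents up to 10 and for 12, 14 and 18, and we reduce all other exponents to the Hodge conjecture for CM abelian varieties.

## 1. Introduction

We work over $\mathbb C$. For a smooth projective variety $Y$, let $s_0(Y)$ be the least dimension of a closed subset $Z$ with $\mathrm{CH}_0(Z)\to \mathrm{CH}_0(Y)$ surjective. The generalized Bloch conjecture for zero-cycles asserts that
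$$s_0(Y)=\max\{p: h^{p,0}(Y)\ne0\}.\tag{GBC}$$
The inequality $\ge$ is the generalized Mumford theorem [BS].

### Previous results

For surfaces with $p_g=0$, a general proof has been announced [O1]. In higher dimension, apart from rationally connected varieties, the conjecture is known for special constructions, such as the general type examples of Peters [P] and Vial [V].

The best general result for abelian covers that I know is due to Hu [H, Theorems 2.1 and 2.2]. He proves (GBC) for subgroup quotients of fibre products of double covers of $\mathbb P^n$ with simple normal crossings branch divisor, and for subgroup quotients of products of these. He obtains simply connected varieties of general type with $\mathrm{CH}_0=\mathbb Z$ that are not birational to products. He also shows that general type examples among his single covers have dimension at least 4 and canonical volume at least 4.

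Hu's proof uses that each relevant character comes from a Fano cover. This can fail for characters of higher order. For order 6 the corresponding cyclic cover can even be of general type (§7).

### Setting

Let $X$ be a Fano manifold of dimension $n\ge2$ with $\operatorname{Pic}X=\mathbb ZH$ and $H$ effective. Write $-K_X=\iota H$.

An *abelian cover* will mean a finite Galois morphism $f:Q\to X$ with abelian group $A$, where $Q$ is normal and irreducible and the branch divisor $D=D_1+\dots+D_r$ has simple normal crossings. Write $D_i=(F_i=0)\sim d_iH$. Let $Y$ be a smooth projective model of $Q$.

For $X=\mathbb P^n$, the Zariski–Fulton–Deligne theorem [D] gives
$$\pi_1(\mathbb P^n\setminus D)=\mathbb Z^r/\mathbb Z(d_1,\dots,d_r).\tag{1}$$
Thus *every* normal finite cover of $\mathbb P^n$ with simple normal crossings branch divisor is an abelian cover.

Let $g_i\in A$ be the monodromy around $D_i$. For a character $\chi$ of $A$, write $\chi(g_i)=\exp(2\pi\sqrt{-1}\,\alpha_i)$ with $0\le\alpha_i<1$, and put
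$$\ell(\chi)=\sum_i d_i\alpha_i\in\mathbb Z,\qquad Q_\chi=Q/\ker\chi .$$

### New results

**Theorem A.** *Suppose that $A$ has exponent $2,3,4,5$ or $7$, or that $A$ is arbitrary and $r\le2$. Then $Y$ satisfies (GBC). More precisely, the following are equivalent:*

1. *$\ell(\chi)<\iota$ for all $\chi$;*
2. *$p_g(Y)=0$;*
3. *$\deg:\mathrm{CH}_0(Y)\to\mathbb Z$ is an isomorphism;*
4. *a resolution of every cyclic subcover $Q_\chi$ is rationally connected.*

For $m\geq 3$, let $\mathrm{HC}(m)$ be the Hodge conjecture for all products of abelian varieties of dimension $\varphi(m)/2$ with complex multiplication by $\mathbb Q(\zeta_m)$. It is known when $\varphi(m)\le6$ (see §5).

**Theorem B.** *Let $X=\mathbb P^n$, and suppose that all $D_i$ have the same degree $d\in\{1,2\}$. Let $\chi$ have order $m\ge3$, and assume $\mathrm{HC}(m)$. If*
$$\ell(\chi^t)+dj\le n\quad\text{for all $t$ prime to $m$},$$
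*then the $\chi$-eigenspace of $\mathrm{CH}_j(Q)\otimes\mathbb C$ vanishes.*

*Consequently, if $A$ has exponent $M$ and $\mathrm{HC}(M)$ holds, then conditions 1–3 are equivalent and $Y$ satisfies (GBC). This is unconditional for $M\le10$ and $M=12,14,18$.*

The preprint [O2, Theorem 1.1] announces the Hodge conjecture for all CM abelian varieties. Granting it, Theorem B gives (GBC) for every finite cover of $\mathbb P^n$ branched along a simple normal crossings arrangement of hyperplanes, or of quadrics. I have not verified that preprint, and nothing else here depends on it.

**Theorem C.** *Let $Q_a\to X_a$ be finitely many abelian covers whose groups $A_a$ each have exponent at most $4$. For every subgroup $A'\subset\prod A_a$, the smooth projective models of $(\prod Q_a)/A'$ satisfy (GBC).*

Hu's two results are contained in the case of exponent 2 over projective spaces of Theorems A and C. His restrictions on dimension and volume also disappear.

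**Theorem D.** *For every $n\ge3$, some exponent-three cover of $\mathbb P^n$ has a smooth model $Y$ that is simply connected, of general type, not birational to a product, and has $\mathrm{CH}_0(Y)=\mathbb Z$. Its canonical volume is $3^{2-n}$ for $n$ even and $27(2/3)^n$ for $n$ odd.*

The case of arbitrary exponent together with arbitrary branch degrees is not settled here, even for exponent 6.

## 2. Preliminaries

The $g_i$ generate $A$, because $X$ is simply connected, and $g_i$ fixes $f^{-1}(D_i)$ pointwise. If $\chi$ has order $m$, then $Q_\chi$ is the normalization of $z^m=\prod F_i^{m\alpha_i}$.

The variety $Q$ has quotient singularities, and $f_*\mathcal O_Q=\bigoplus_\chi\mathcal O_X(-\ell(\chi)H)$ [Pa]. Quotient singularities are rational, and $\ell(\chi)>0$ for $\chi\neq1$. Kodaira vanishing and Serre duality therefore give
$$h^{p,0}(Y)=0\quad(0<p<n),\qquad p_g(Y)=\sum_\chi h^0\big((\ell(\chi)-\iota)H\big).\tag{2}$$
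So conditions 1 and 2 are always equivalent. Condition 3 implies them by Mumford's theorem, and (GBC) amounts to the implication $1\Rightarrow3$.

Write $C_j(V)=\mathrm{CH}_j(V)\otimes\mathbb C$, and denote eigenspaces by superscripts. We use intersection theory as in [F], together with four standard facts.

**(a)** For a finite group $G$, one has $C_j(V/G)=C_j(V)^G$. Whether an eigenspace $C_j(V)^\theta$ vanishes depends only on the Galois orbit of $\theta$.

**(b)** Let $V^\circ\subset V$ be open and invariant under a finite abelian group. Suppose each component of $V\setminus V^\circ$ is fixed pointwise by an element on which $\theta$ is nontrivial. Then $C_j(V)^\theta=C_j(V^\circ)^\theta$, by the localization sequence.

**(c)** If $Y\to Q$ resolves a projective variety with quotient singularities, its fibres are rationally chain connected [HM]. Hence $C_0(Y)\cong C_0(Q)$. Indeed, lifting points arbitrarily gives an inverse, since every curve in $Q$ is dominated by a curve in $Y$.

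**(d)** If $h^{1,0}(Y)=0$, then $\mathrm{CH}_0(Y)$ is torsion-free [R2].

Fano manifolds are rationally connected [K, V.2], so $C_0(X)=\mathbb C$. Facts (a), (c) and (d) now give the usual "enough automorphisms" reduction (compare [IM], [H]):
$$\mathrm{CH}_0(Y)=\mathbb Z\iff C_0(Q_\chi)^\chi=0\ \text{ for all }\chi\ne1.\tag{3}$$

## 3. Zero-sum sequences

For a finite sequence $\Sigma$ in $\mathbb Q/\mathbb Z$, let $\|\Sigma\|$ be the sum of its representatives in $[0,1)$. A *block* is a nonempty subsequence with sum zero.

**Lemma 1.** *Let $\Sigma$ be a sequence of $N$ nonzero elements of $\frac1m\mathbb Z/\mathbb Z$ with sum zero. Suppose that either*

*(i) $m\in\{2,3,4,5,7\}$, or*

*(ii) $\Sigma$ takes at most two values.*

*Then there are an integer $t$ and a partition of $\Sigma$ into $k$ blocks such that $N-k\le\|t\Sigma\|$. In case (i), $t$ can be taken prime to $m$.*

*Proof.* (i) It suffices to find a unit $u$ modulo $m$ and a partition into blocks $\Sigma'$ that all satisfy $\|u\Sigma'\|=1$. Then $k=\|u\Sigma\|$ and $N-k=\|-u\Sigma\|$.

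A pair of opposite terms is such a block for every $u$, so remove such pairs as long as possible. After multiplication by a unit, the remaining numerators lie in one of the sets in the table below. For $m=7$, note that the eight sets of representatives modulo sign are the six multiples of $\{1,2,3\}$ and the two multiples of $\{1,2,4\}$.

Record a sequence by its vector $v$ of multiplicities. Zero-sum sequences are the points of a lattice $\Lambda$ in the nonnegative orthant. The function $\lambda_u(v)=\|u\Sigma\|$ is a linear form, integral on $\Lambda$. Each row of the table spans a lattice polytope in the hyperplane $\lambda_u=1$.

| $m$ | numerators | $u$ | $m\lambda_u$ | lattice points |
|---|---|---|---|---|
| 2, 3 | 1 | 1 | (1) | $(m)$ |
| 4 | 1, 2 | 1 | (1,2) | (4,0), (0,2) |
| 5 | 1, 2 | 1 | (1,2) | (5,0), (1,2) |
| | | 3 | (3,1) | (1,2), (0,5) |
| 7 | 1, 2, 3 | 1 | (1,2,3) | (7,0,0), (1,3,0), (0,2,1), (1,0,2) |
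| | | 4 | (4,1,5) | (0,7,0), (1,3,0), (0,2,1) |
| | | 5 | (5,3,1) | (0,0,7), (0,2,1), (1,0,2) |
| 7 | 1, 2, 4 | 1 | (1,2,4) | (7,0,0), (1,3,0), (1,1,1), (3,0,1) |
| | | 4 | (4,1,2) | (0,7,0), (0,1,3), (1,1,1), (1,3,0) |
| | | 2 | (2,4,1) | (0,0,7), (3,0,1), (1,1,1), (0,1,3) |

In each case the cones over these polytopes cover the orthant. For $\{1,2,3\}$, the projectivized orthant is a triangle cut into two corners and a quadrilateral. For $\{1,2,4\}$, it is cut into three quadrilaterals meeting at $(1,1,1)$.

A lattice polytope of dimension at most two has a unimodular triangulation, by Pick's theorem. Hence a point $v\in\Lambda$ in one of these cones is a sum of lattice points of the corresponding polytope. This is the required partition.

(ii) Let the values be $\beta_1,\beta_2$, possibly equal, and let $v=(v_1,v_2)$ be the multiplicity vector. Put $\Lambda=\{x\in\mathbb Z^2:x_1\beta_1+x_2\beta_2=0\}$.

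Consider the convex hull of the nonzero points of $\Lambda$ in the first quadrant. On its bounded edges, choose consecutive lattice points $w,w'$ whose cone contains $v$. The triangle with vertices $0,w,w'$ contains no other lattice point, so $w,w'$ is a basis of $\Lambda$.

The form $\lambda=c_1x_1+c_2x_2$ with $\lambda(w)=\lambda(w')=1$ has $c_1,c_2>0$. The vector $v$ is a sum of $k=\lambda(v)$ vectors, each equal to $w$ or $w'$.

The dual lattice of $\Lambda$ is $\mathbb Z^2+\mathbb Z(\beta_1,\beta_2)$. So there is a $t$ with $c_i\equiv-t\beta_i \pmod 1$ for $i=1,2$. Since $1-c_i<1$, it is at most the fractional part of $t\beta_i$. Therefore $N-k=\sum v_i(1-c_i)\le\|t\Sigma\|$. ∎

## 4. Proof of Theorem A

**Lemma 2.** *Suppose $D\neq\emptyset$ and $x\in X\setminus D$. There are an integer $e\ge1$, a normal projective variety $B$ with $\dim B\ge e\iota-2$, a $\mathbb P^1$-bundle $P\to B$ with a section $S$, and a morphism $\mathrm{ev}:P\to X$ with $\mathrm{ev}(S)=x$, such that:*

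- *$P\setminus S$ is the total space of an ample line bundle $\Psi$, with zero section $S_0$;*
- *$\mathrm{ev}^*H\sim eS_0$;*
- *$\mathrm{ev}^*D_i$ is the sum of the graphs of $ed_i$ sections of $\Psi$, repetitions allowed.*

*Proof.* By Mori's theorem there are rational curves through $x$. Let $e$ be their least $H$-degree. Let $B$ be a component of the normalized space of rational curves of degree $e$ with a marked point mapping to $x$. It is projective, has dimension at least $e\iota-2$, and carries a universal $\mathbb P^1$-bundle with a section $S$ contracted to $x$ [K, II.1–2].

The divisor $\mathrm{ev}^*D_i$ misses $S$, so it is finite over $B$, of degree $ed_i$. After a finite base change with $B$ normal, all these divisors are sums of sections. Choose one of these sections as $S_0$. This makes $P\setminus S$ a line bundle $\Psi$.

The divisors $\mathrm{ev}^*H$ and $eS_0$ have the same fibre degree and are trivial on $S$, so they are linearly equivalent. In particular $\Psi^{e}\cong\mathrm{ev}^*\mathcal O(H)|_{S_0}$.

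The map $\mathrm{ev}|_{S_0}$ is finite. Otherwise there would be a complete nonconstant family of irreducible rational curves through $x$ and a fixed point of $D$, contradicting bend-and-break [K, II.5]. Hence $\Psi$ is ample. ∎

The next argument is a variant of Roitman's method of highly tangent lines [R1]. The tangencies are prescribed by Lemma 1.

**Proposition 3.** *Let $\chi\ne1$ have order $m$. A resolution of $Q_\chi$ is rationally connected in each of the following cases:*

*(i) $m\in\{2,3,4,5,7\}$, and $\ell(\chi^t)<\iota$ for all $t$ prime to $m$;*

*(ii) the nonzero $\alpha_i$ take at most two values, and $\ell(\chi^t)<\iota$ for all $t$.*

*Proof.* Replace $Q$ by $Q_\chi$ and $D$ by its branch divisor, so that all $\alpha_i\neq0$. Let $q\in Q$ lie over $x\notin D$, and apply Lemma 2.

Label each of the $ed_i$ sections in $\mathrm{ev}^*D_i$ by $\alpha_i$. The labels form a zero-sum sequence $\Sigma$ of length $N=e\sum d_i$, and $\|t\Sigma\|=e\,\ell(\chi^t)$. Lemma 1 partitions $\Sigma$ into $k$ blocks with
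$$N-k\le e(\iota-1)\le\dim B+1.$$

Order each block, and require consecutive sections in it to agree. This gives $N-k\geq1$ equations on $B$, each the vanishing of a section of $\Psi$. Omit one of them. Since $\Psi$ is ample, the others have a common zero $b\in B$.

Let $\phi:\mathbb P^1\to X$ be the curve given by $b$. Every block but one is concentrated at a single point of $\mathbb P^1$, and the remaining block at no more than two points. So $\phi^*(\sum\alpha_iD_i)$ has at most two nonintegral coefficients.

The normalized pullback of $Q$ along $\phi$ is therefore branched over at most two points, and its components are rational. We obtain a rational curve $R\subset Q$ through $q$ that maps onto $\phi(\mathbb P^1)$.

As $D_i$ is ample, $R$ meets $f^{-1}(D_i)$, which $g_i$ fixes pointwise. Thus $R\cup g_iR$ connects $q$ to $g_iq$. Take a resolution $Y\to Q$ that is an isomorphism over $X\setminus D$. By (c), the points $q$ and $g_iq$ are joined by a chain of rational curves in $Y$.

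Consequently the maximal rationally connected fibration $Y\dashrightarrow Z$ is invariant under every $g_i$, hence under $A$. It therefore factors through $X$, so $Z$ is rationally connected. But $Z$ is not uniruled [GHS, Corollary 1.4]. Hence $Z$ is a point. ∎

Proposition 3 gives $1\Rightarrow4$, and (3) gives $4\Rightarrow3$. Together with §2, this proves Theorem A. ∎

## 5. Proof of Theorem B

### Known cases of HC(m)

If $m$ divides $M$, then $\mathrm{HC}(M)$ implies $\mathrm{HC}(m)$. Indeed, a suitable power of an abelian variety with CM by $\mathbb Q(\zeta_m)$ has CM by $\mathbb Q(\zeta_M)$.

For $m=3,4,6,8,12$, the varieties in question are isogenous to products of elliptic curves. The Hodge conjecture is known for these [I].

The remaining fields with $\varphi(m)\le6$ are $\mathbb Q(\zeta_5)$, $\mathbb Q(\zeta_7)$ and $\mathbb Q(\zeta_9)$. Up to Galois translation, their CM types are as follows:

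- for $m=5$: $\{1,2\}$;
- for $m=7$: $\{1,2,3\}$ and $\{1,2,4\}$;
- for $m=9$: $\{1,2,4\}$ and $\{1,4,7\}$.

The first type in each line occurs in the Jacobian of $y^m=x(1-x)$. The other two give the Jacobian of the Klein quartic and the cube of the Fermat cubic curve. So all simple factors occur in the Jacobian of the Fermat curve of degree $m$. Products of such factors satisfy the Hodge conjecture when $m$ is a prime power [S], [Ao]. This covers $m=5,7,9,10,14,18$.

### A correspondence on the Fermat variety

Let $\Phi\subset\mathbb P^{s+1}$ be the Fermat variety of degree $m\ge3$ and dimension $s\ge0$. Put $G=\mu_m^{s+2}/\mu_m$. Let $\mathbf a\in(\mathbb Z/m)^{s+2}$ be a character of $G$ of order $m$ with all entries nonzero.

The $\mathbf a$-eigenspace of $H^*(\Phi,\mathbb C)$ is a line in $H^s$. Its two Hodge indices are $\|\mathbf a/m\|-1$ and $\|-\mathbf a/m\|-1$; see [SK], [S].

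Let $V\subset H^s(\Phi,\mathbb Q)$ be the Hodge structure whose complexification is spanned by the Galois conjugates of this line. Put
$$\nu=\max_{(t,m)=1}\|t\mathbf a/m\|.$$

**Lemma 4.** *Assume $\mathrm{HC}(m)$. There are a smooth projective scheme $W$ of pure dimension $\nu-1$, a morphism $i:W\to\Phi$, and a class $\Gamma'\in C_s(\Phi\times W)$, such that $\Gamma=(1\times i)_*\Gamma'$ acts as the identity on $V$.*

*Proof.* We use the argument of Hazama and Abdulali relating the ordinary and generalized Hodge conjectures in the CM case (see [Ha]).

The least Hodge index of $V$ is $b=s-\nu+1$. So $V(b)$ is effective of weight $w=s-2b$, and it has rank one over $K=\mathbb Q(\zeta_m)$. Write $(p_\sigma,w-p_\sigma)$ for its type at an embedding $\sigma$ of $K$.

Since $p_\sigma+p_{\bar\sigma}=w$, we can choose $w$ CM types so that each $\sigma$ lies in exactly $p_\sigma$ of them. Let $J_1,\dots,J_w$ be abelian varieties of these types, and let $J=\prod J_k$. Then $V(b)\cong\bigotimes_KH^1(J_k)$ is a direct summand of $H^w(J)$. If $w=0$, take for $J$ a set of $\varphi(m)$ points instead.

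Let $h:J'\hookrightarrow J$ be a smooth complete intersection of ample divisors with $\dim J'=w$. By hard Lefschetz, $h_*h^*:H^w(J)\to H^{2\dim J-w}(J)$ is bijective. So, up to Tate twists, there are Hodge morphisms
$$u:H^s(\Phi)\to H^w(J),\qquad v:H^{2\dim J-w}(J)\to H^s(\Phi)$$
such that $vh_*h^*u$ is the identity on $V$.

By [SK], the motive of $\Phi$ is a summand of a sum of Tate twists of motives of powers of the Fermat Jacobian. That Jacobian is isogenous to a product of varieties with CM by subfields of $K$. Hence $\mathrm{HC}(m)$ makes $u$ and $v$ algebraic.

The map $vh_*:H^w(J')\to H^s(\Phi)$ is then induced by a cycle on $J'\times\Phi$ of codimension $w+b$. Its dimension is $s-b=\nu-1$. Let $W$ be the disjoint union of resolutions of its components. The correspondence $vh_*h^*u$ factors through pushforward along $W\to\Phi$, as required. ∎

### Notation for the proof

Replace $Q$ by $Q_\chi$ and discard the $D_i$ with $\alpha_i=0$. Put $a_i=m\alpha_i$. Then $\gcd(a_1,\dots,a_r,m)=1$ and $m\mid d\sum a_i$. Since $m\geq3$, this forces $r\ge2$. There are two cases.

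- If $m\mid\sum a_i$, put $\epsilon=0$ and $\mathbf a=(a_1,\dots,a_r)$.
- Otherwise $d=2$ and $\sum a_i\equiv m/2 \pmod m$. Put $\epsilon=1$ and $\mathbf a=(a_1,\dots,a_r,m/2)$.

Set $s=r+\epsilon-2$ and $c=\lfloor(n+\epsilon)/d\rfloor$. For $t$ prime to $m$ we have $d\|t\mathbf a/m\|=\ell(\chi^t)+\epsilon$. The hypothesis of the theorem therefore gives
$$\nu+j\le c.\tag{4}$$
Let $\theta$ be the character $(\chi^{-1},\mathbf a)$ of $A\times G$.

The next lemma does not use $\mathrm{HC}(m)$. Its change of variables is a geometric form of a familiar manipulation of Gauss sums. For hyperplanes it is related to the Gale correspondence used for cohomology in [O3].

**Lemma 5.** *For every field $\Bbbk\supset\mathbb C$ and every $l<c$, one has $C_l\big((Q\times\Phi)_\Bbbk\big)^\theta=0$.*

*Proof.* We work over $\Bbbk$. For a $\mu_m$-torsor $\xi$ on a scheme $Z$, let $C_l(Z,\xi)$ be the eigenspace of the character $\mu_m\subset\mathbb C^*$ in the group $C_l$ of its total space.

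Let $T=\mathbb G_m^{r-1}$ have coordinates $y_1,\dots,y_{r-1}$, and put $y_r=1$. Let $\eta$ be the torsor $\widetilde T=\{z^m=\prod y_i^{a_i}\}$ over $T$.

The group $\mathbb G_m$ acts on $\widetilde T$ by $(y_1,z)\mapsto(\lambda^my_1,\lambda^{a_1}z)$. Its elements act trivially on Chow groups, while $\lambda=\zeta_m$ is a nontrivial deck transformation. Hence
$$C_*(\mathbb P^{n+\epsilon}\times T,\eta)=0.\tag{5}$$

Consider the divisor
$$\mathcal F=\Big\{\sum_i y_iF_i(x_0,\dots,x_n)+\epsilon x_{n+1}^2=0\Big\}\subset\mathbb P^{n+\epsilon}\times T,$$
and let $\widetilde{\mathcal F}$ be its pullback to $\widetilde T$.

Each fibre over a scheme point of $\widetilde T$ is a hyperplane, a possibly singular quadric, or the whole projective space. In dimensions less than $c$, its Chow groups $C_*$ are generated by the intersection products of $\mathcal F$ with linear subspaces. For quadrics this is classical over an algebraically closed field: the only further class comes from the rulings, in dimension at least $\lfloor(n+\epsilon)/2\rfloor$. It follows over any field, because field extension is injective on $C_*$.

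We claim that the Gysin map $C_{l+1}(\mathbb P^{n+\epsilon}\times\widetilde T)\to C_l(\widetilde{\mathcal F})$ is onto for $l<c$. Let $Z\subset\widetilde{\mathcal F}$ be a subvariety of dimension $l$, and let $T'$ be the closure of its image in $\widetilde T$. Over the generic point of $T'$, the class $[Z]$ is a multiple of $\widetilde{\mathcal F}\cdot[\mathbb P^{l-\dim T'+1}\times T']$. The difference is supported over a proper closed subset of $T'$. Induction on $\dim T'$ proves the claim.

The Gysin map is equivariant, so (5) gives $C_l(\mathcal F,\eta)=0$.

Now let $U=\mathbb P^n\setminus D$, and let $\xi$ be the torsor $Q^\circ=f^{-1}(U)\to U$. Let $\Phi^\circ\subset\Phi$ be the locus where all coordinates are nonzero. Then $\Pi=\Phi^\circ/G$ is the hyperplane $\sum w_i=0$ in the torus of $\mathbb P^{s+1}$. The character $\mathbf a$ defines on $\Pi$ the torsor $\eta'$ of $m$-th roots of $\prod (w_i/w_{s+2})^{a_i}$.

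Let $\mathcal F^\circ\subset\mathcal F$ be the open set where all $F_i$, and also $x_{n+1}$ if $\epsilon=1$, are nonzero. Define
$$\mathcal F^\circ\to U\times\Pi,\qquad (x,y)\mapsto\big([x_0:\dots:x_n],\ [y_1F_1:\dots:y_rF_r:x_{n+1}^2]\big),$$
omitting the last entry when $\epsilon=0$. This is an isomorphism for $\epsilon=0$ and an étale double cover for $\epsilon=1$. Substituting $w_i=y_iF_i$ shows that $\eta'-\xi$ pulls back to $\eta$.

Restriction to an open set and pushforward along a finite surjection are both onto. Hence $C_l(U\times\Pi,\eta'-\xi)=0$. By (a), this says $C_l(Q^\circ\times\Phi^\circ)^\theta=0$. All $\alpha_i$ and all entries of $\mathbf a$ are nonzero, so (b) finishes the proof. ∎

### Removing the Fermat factor

Let $z\in C_j(Q)^{\chi^{-1}}$. Let $\pi\in C_s(\Phi\times\Phi)$ be the $\mathbf a$-component of the diagonal for the action of $G$ on the first factor. Put
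$$\gamma=z\times\pi\in C_{j+s}(Q\times\Phi\times\Phi)^\theta .$$

Suppose $\gamma$ comes from $Q\times\Phi\times Z$, where $Z\subset\Phi$ is closed, nonempty and $\dim Z>j+s-c$. Choose a preimage in the $\theta$-eigenspace. By Lemma 5, it vanishes over the generic points of the top-dimensional components of $Z$. So we can lower $\dim Z$.

Starting from $Z=\Phi$ and using (4), we reach a possibly empty $Z$ with
$$\dim Z\le j+s-c\le s-\nu .$$
Let $Z'$ be the disjoint union of resolutions of its components. Then $\gamma$ comes from $Q\times\Phi\times Z'$.

The class $\Gamma$ of Lemma 4 pulls back to zero on $\Phi\times Z'$. Indeed, its pullback is the composite of $\Gamma'$ with the correspondence from $W$ to $Z'$ given by pushing forward to $\Phi$ and then pulling back. That correspondence is a cycle of dimension at most $(\nu-1)+(s-\nu)-s=-1$, so it is zero.

Since $\Phi\times\Phi$ is smooth, $\Gamma$ operates on the Chow groups of any scheme over it [F, Chapter 8]. The projection formula gives $\Gamma\cap\gamma=0$. Pushing forward to $Q$ yields
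$$\deg(\Gamma\cdot\pi)\,z=0.$$
By the Lefschetz trace formula, $\deg(\Gamma\cdot\pi)$ is $(-1)^s$ times the trace of $\Gamma$ on one eigenline of $V_{\mathbb C}$. It therefore equals $(-1)^s$, and $z=0$. By (a), $C_j(Q)^\chi=0$ as well.

For the last assertion of Theorem B, assume condition 1. Apply the case $j=0$ to the characters of order at least 3, and Proposition 3 to those of order 2. Then (3) gives condition 3. ∎

## 6. Proof of Theorem C

Let $m\in\{3,4\}$ and $h=m-2$. Let $E$ be the smooth completion of the genus one curve
$$E^\circ:\ u^m+v^{m/h}=1 .$$
The group $\mu_m$ acts by $(u,v)\mapsto(\zeta u,\zeta^hv)$ and fixes the points at infinity. Let $\psi$ be the character $\mu_m\subset\mathbb C^*$. The characters of $H^1(E,\mathbb C)$ are $\psi$ and $\psi^{-1}$.

**Lemma 6.** *If $\chi$ has order $m$ and $\ell(\chi)<\iota$, then $C_0(Q\times E)^{(\chi,\psi)}=0$.*

*Proof.* We may assume $Q=Q_\chi$. Put $L=\mathcal O(\ell(\chi)H)$ and $F=\prod F_i^{m\alpha_i}\in H^0(L^m)$. Let $\mathcal T$ be the total space of $L\oplus L^h$, and let $\mathcal W\subset\mathcal T$ be the divisor $u^m+v^{m/h}=F$.

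Over $X\setminus D$, the map $(x,z;u,v)\mapsto(x,zu,z^hv)$ identifies $\mathcal W$ with the quotient of $Q\times E^\circ$ by $\ker(\chi,\psi)$. By (a) and (b), it suffices to show that each point $p=(x,u_0,v_0)\in\mathcal W$ with $x\notin D$ is zero in $C_0(\mathcal W)$.

Apply Lemma 2 at $x$ and put $\kappa=e\,\ell(\chi)$. Then $\dim B\ge\kappa-1$. Since $\mathrm{ev}^*L=\mathcal O(\kappa S_0)$, we can write
$$\mathrm{ev}^*F=\sum_{i=0}^{m\kappa}f_i\tau^i,\qquad f_i\in H^0(B,\Psi^i),$$
where $\tau$ is the fibre coordinate with zero $S$ and pole $S_0$.

Introduce polynomials $u=u_0+\sum_{i=1}^{\kappa}u_i\tau^i$ and $v=v_0+\sum_{i=1}^{h\kappa}v_i\tau^i$, whose unknown coefficients $u_i,v_i$ have weight $i$. Require the coefficients of $\tau,\dots,\tau^{m\kappa-1}$ in $u^m+v^{m/h}-\mathrm{ev}^*F$ to vanish. These are $m\kappa-1$ homogeneous equations of positive weight on the cone
$$\operatorname{Spec}\Big(\bigoplus_i H^0(B,\Psi^i)\Big)\times\mathbb A^{(m-1)\kappa}.$$
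This cone has dimension at least $m\kappa$, so there is a solution other than its vertex.

If the first component of the solution is not the vertex, we get a nonconstant map $R=\mathbb P^1\to\mathcal T$. Otherwise we get a nonconstant polynomial map from $R=\mathbb A^1$ to the fibre of $\mathcal T$ over $x$. In both cases the map is finite, it sends $0$ to $p$, and the equation of $\mathcal W$ pulls back to $c_0\tau^{m\kappa}$ for a constant $c_0$.

If $c_0\ne0$, then $\mathcal W\cdot R=m\kappa[p]$ in $C_0(\mathcal W)$. If $c_0=0$, then $R=\mathbb P^1$, since the fibre of $\mathcal W$ over $x$ has genus one. The same equality then holds, because $L^m$ has degree $m\kappa$ on $R$.

Finally $C_1(\mathcal T)=0$, as $\mathcal T$ is a vector bundle of rank two. Hence $[p]=0$. ∎

**Lemma 7.** *Let $Q\to X$ and $Q'\to X'$ be abelian covers with characters $\chi,\chi'$ of the same order $m\in\{3,4\}$. Suppose $\ell(\chi)<\iota$ and $\ell(\chi'^{-1})<\iota'$. Then $z\times z'=0$ for all $z\in C_0(Q)^\chi$ and $z'\in C_0(Q')^{\chi'}$.*

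*Proof.* Lemma 6 and (a) give
$$C_0(Q\times E)^{(\chi,\psi)}=0,\qquad C_0(Q'\times E)^{(\chi',\psi^{-1})}=0.$$
Both statements persist over $\mathbb C(E)$, since $\mathbb C$ is a universal domain.

Let $\pi$ and $\pi'$ be the $\psi$- and $\psi^{-1}$-components of the diagonal of $E\times E$ for the action on the first factor. Then $z\times\pi$ and $z'\times\pi'$ are each supported over finitely many points of the second factor $E$.

Take their exterior product and pull it back along the diagonal of $E\times E$. The result is zero, because the product of two point classes on a curve is zero. Its pushforward to $Q\times Q'$ is $\deg(\pi\cdot\pi')\,z\times z'$, and $\deg(\pi\cdot\pi')=-1$ by the trace formula. ∎

*Proof of Theorem C.* Both sides of (GBC) are birational invariants, so we may take $Y$ to be a resolution of the quotient. By (a) and (c),
$$C_0(Y)=\bigoplus_{\chi|_{A'}=1}C_0\Big(\prod Q_a\Big)^{\chi},\qquad \chi=(\chi_a)_a .$$
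The $\chi$-summand is spanned by exterior products of classes $z_a\in C_0(Q_a)^{\chi_a}$. When $\chi_a=1$, the class $z_a$ is a multiple of one fixed orbit. So the summand is supported in dimension $w(\chi)=\sum_{\chi_a\ne1}\dim X_a$.

Suppose first that some $t$ prime to 12 satisfies $\ell(\chi_a^t)\ge\iota_a$ whenever $\chi_a\ne1$. By the Künneth formula and the computation behind (2), the character $\chi^t$ contributes to $h^{w(\chi),0}(Y)$. So this Hodge number is nonzero.

Suppose instead that no such $t$ exists. The residues of $t$ modulo 3 and modulo 4 can be chosen independently. Hence there are indices $a,b$, possibly equal, such that $\chi_a,\chi_b$ have the same order $m\in\{2,3,4\}$ and
$$\ell(\chi_a)<\iota_a,\qquad \ell(\chi_b^{-1})<\iota_b .$$
If $m=2$, we may take $a=b$. When $a=b$, Proposition 3(i) gives $z_a=0$. When $a\ne b$, Lemma 7 gives $z_a\times z_b=0$. In either case the $\chi$-summand vanishes.

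Thus $C_0(Y)$ is supported on a nonempty closed set $Z$ of dimension at most $\max\{p:h^{p,0}(Y)\ne0\}$. By the decomposition of the diagonal [BS], the cokernel of $\mathrm{CH}_0(Z)\to\mathrm{CH}_0(Y)$ is killed by one positive integer. It is also divisible, being a quotient of the group of degree zero cycle classes. Hence it is zero. ∎

## 7. Examples

### Proof of Theorem D

By (1), general hypersurfaces of degrees $d_i$ and nonzero generators $g_i$ of $A$ with $\sum d_ig_i=0$ define an abelian cover of $\mathbb P^n$. Put $N=\sum d_i$ and $\delta=2N/3-n-1$. We use the following data.

- **For even $n\geq4$:** take $A=\mathbb F_3^2$ and $N=3n/2+2$, so that $\delta=1/3$. The degrees are $(2,2,N-4)$, and the $g_i$ are $(1,0),(0,1),(1,1)$.
- **For odd $n\geq3$:** take $A=\mathbb F_3^3$ and $N=(3n+5)/2$, so that $\delta=2/3$. The degrees are $(N-6,1,1,1,1,1,1)$, and the $g_i$ are
$$(1,0,0),\ (0,1,0),\ (2,2,0),\ (1,2,0),\ (0,0,1),\ (1,0,1),\ (1,1,1).$$

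In both cases $\sum d_ig_i=0$, and no two of the $g_i$ are opposite.

*Zero-cycles.* View a character as a linear form on $A$. Let $N_k$ be the sum of the $d_i$ for which it takes the value $k$ on $g_i$. Then
$$\ell(\chi)=(N_1+2N_2)/3=n+1+\delta-(N_1+2N_0)/3 .$$
By Theorem A, it suffices to show $N_0+N_1>3\delta$.

For even $n$, no form equals 2 on all three $g_i$, so $N_0+N_1\ge2$.

For odd $n$, we check that a form equals 2 on at most four of the $g_i$, so that $N_0+N_1\ge3$. If it equals 2 on $g_5,g_6,g_7$, it vanishes on $g_1,\dots,g_4$. If it equals 2 on three of $g_1,\dots,g_4$, its values there are $(2,2,2,0)$, and its values on $g_5,g_6,g_7$ are distinct. In every other case it equals 2 at most twice in each of the two groups.

*Volume.* Locally $Q$ is the quotient of $\mathbb C^n$ by the group of relations $\sum c_ig_i=0$, with $c_i\in\{0,1,2\}$, among the components through a point. This group acts diagonally with eigenvalues $\zeta_3^{c_i}$.

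The $g_i$ are nonzero and no two are opposite, so a nontrivial relation has at least two terms and $\sum c_i\ge3$. By the Reid–Tai criterion [Re, §4.11], $Q$ has canonical singularities. The ramification formula gives $K_Q\sim_{\mathbb Q}\delta f^*H$, which is ample. So $Q$ is the canonical model of $Y$, and the volume is $|A|\delta^n$, as claimed.

*Fundamental group.* By (1), the lattice $\Lambda=\ker(\mathbb Z^r\to A)$ surjects onto $\pi_1(Y)$. Let $v\in\Lambda$ have nonnegative entries, at most three of them nonzero. The corresponding $D_i$ have a common point, since $n\geq 3$.

So $v$ is represented by the boundary of a small holomorphic disc meeting $D$ only at its centre. The punctured disc lifts to $Y$, and the lift extends over the centre by properness. Hence $v$ is trivial in $\pi_1(Y)$.

Such vectors generate $\Lambda$. They include three times each basis vector. Modulo 3, the relations are generated by $g_1+g_2-g_3$ in the even case, and in the odd case by
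$$g_1+g_2+g_3,\quad g_1-g_2-g_4,\quad g_1+g_5-g_6,\quad g_2+g_6-g_7 .$$
Thus $\pi_1(Y)=1$.

*No product decomposition.* For $\chi\ne1$, the $\chi$-part of $f_*\mathbb C$ is the extension by zero of a local system on a smooth affine $n$-fold. By Artin vanishing it has no $H^2$, since $n\ge3$. Hence $b_2(Q)=1$.

We conclude as in [H]. If $Y$ were birational to a product of two positive-dimensional varieties, $Q$ would be the product of their canonical models, which exist by [BCHM]. This would force $b_2(Q)\ge2$. ∎

### Cyclic covers of general type with trivial zero-cycles

Let $k\ge3$, and take $4k$ general hyperplanes in $\mathbb P^{2k}$. Let $Y$ be a resolution of
$$z^6=\prod F_i^{a_i},$$
where $(a_i)$ is $(1,3,4,4)$ repeated $k$ times. For the character $\chi$ of $z$, the numbers $\ell(\chi^t)$ for $t=1,\dots,5$ are $2k,k,k,2k,2k$. So Theorem B gives $\mathrm{CH}_0(Y)=\mathbb Z$ unconditionally.

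Nevertheless $Y$ is of general type. Put $b_i=3$ if $a_i=3$, and $b_i=4$ otherwise. Let $\Omega$ generate $\omega_{\mathbb P^{2k}}(2k+1)$, and consider the forms
$$\frac{P\,\Omega^{\otimes6}}{\prod F_i^{b_i}},\qquad P\text{ homogeneous of degree }3k-6>0 .$$

Take a prime divisor of $Y$ lying over $D$, and let $v_i$ be the multiplicity of the pullback of $D_i$ along it. Then $6\mid\sum a_iv_i$. Put $p=\sum_{a_i\ne3}v_i$ and $q=\sum_{a_i=3}v_i$. These are not both zero. Moreover $3\mid p$, and $q$ is even if $p=0$.

Since $\Omega/\prod F_i$ is logarithmic, the forms have order at least $2p+3q-6\ge0$ along this divisor. They are therefore regular on $Y$. Their ratios generate $\mathbb C(\mathbb P^{2k})$, so $Y$ is of general type.

Thus conditions 1–3 of Theorem A do not imply condition 4 for exponent 6. Theorem B applies to covers that a reduction to rationally connected subcovers cannot reach.

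## References

[Ao] N. Aoki, *Some remarks on the Hodge conjecture for abelian varieties of Fermat type*, Comment. Math. Univ. St. Pauli 49 (2000).

[BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

[BS] S. Bloch, V. Srinivas, *Remarks on correspondences and algebraic cycles*, Amer. J. Math. 105 (1983).

[D] P. Deligne, *Le groupe fondamental du complément d'une courbe plane n'ayant que des points doubles ordinaires est abélien*, Sém. Bourbaki, exp. 543.

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[GHS] T. Graber, J. Harris, J. Starr, *Families of rationally connected varieties*, J. Amer. Math. Soc. 16 (2003).

[H] W. Hu, *Zero-cycles on quotients of multiple double covers and their products*, arXiv:2611.11829.

[Ha] F. Hazama, *On the general Hodge conjecture for abelian varieties of CM-type*, Publ. RIMS 39 (2003).

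[HM] C. Hacon, J. McKernan, *On Shokurov's rational connectedness conjecture*, Duke Math. J. 138 (2007).

[I] H. Imai, *On the Hodge groups of some abelian varieties*, Kōdai Math. Sem. Rep. 27 (1976).

[IM] H. Inose, M. Mizukami, *Rational equivalence of 0-cycles on some surfaces of general type with $p_g=0$*, Math. Ann. 244 (1979).

[K] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[O1] OpenAI, *Bloch's conjecture for surfaces with $p_g=0$*, preprint, 2026, github.com/openai/math.

[O2] OpenAI, *The rational Hodge conjecture for CM abelian varieties*, preprint, 2026, same repository.

[O3] OpenAI, *Abelian covers, Gale correspondences, and the Hodge conjecture for powers*, preprint, 2026, same repository.

[P] C. Peters, *Bloch-type conjectures and an example of a threefold of general type*, arXiv:0902.1960.

[Pa] R. Pardini, *Abelian covers of algebraic varieties*, J. reine angew. Math. 417 (1991).

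[R1] A. A. Roitman, *Rational equivalence of zero-dimensional cycles*, Mat. Sb. 89 (1972).

[R2] A. A. Roitman, *The torsion of the group of 0-cycles modulo rational equivalence*, Ann. of Math. 111 (1980).

[Re] M. Reid, *Young person's guide to canonical singularities*, Proc. Sympos. Pure Math. 46 (1987).

[S] T. Shioda, *Algebraic cycles on abelian varieties of Fermat type*, Math. Ann. 258 (1981).

[SK] T. Shioda, T. Katsura, *On Fermat varieties*, Tôhoku Math. J. 31 (1979).

[V] C. Vial, *Niveau and coniveau filtrations on cohomology groups and Chow groups*, arXiv:0907.3535.
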